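\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\qj}{\mathbf j}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GAMMA}{Gamma}

\begin{document}

\title[Permanental processes by normalisation]
{Permanental processes from products of induced Ginibre matrices:
a proof by normalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann, Ipsen and Strahov proved that the squared moduli of the eigenvalues of
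a product of independent induced Ginibre matrices, with complex or quaternion
entries, are distributed as independent products of gamma variables. We give a
short proof which covers both cases at once. It uses neither the generalised
Schur decomposition nor the joint eigenvalue density, and no angular integral is
evaluated. One change of variables shows that the moduli are distributed as the
Gram--Schmidt lengths of the columns, reweighted by a Laurent polynomial that is
the same for all products. The total probability is one for any number of
factors, and this forces the reweighting to have no effect.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a Ginibre matrix repel each other, yet their moduli are
distributed as a set of independent random variables. Kostlan \cite{Kostlan}
discovered this for complex entries ($\beta=2$), and Rider \cite{Rider} for
quaternion entries ($\beta=4$). Akemann and Strahov \cite{AS} extended it to
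products of complex Ginibre matrices. The general result, for products of
induced Ginibre matrices of either type with arbitrary parameters, is the main
theorem of Akemann, Ipsen and Strahov \cite[Theorems 2.6 and 3.8]{AIS}. All
their results on hole and overcrowding probabilities rest on it.

The proofs known to us have two stages. The first finds the joint density of
the eigenvalues. For this, all factors are triangularised simultaneously and the
Jacobian of this generalised Schur decomposition is computed; see Akemann and
Burda \cite{AB} and Adhikari, Reddy, Reddy and Saha \cite{ARRS} for $\beta=2$,
and Ipsen \cite{Ipsen}, Ipsen and Kieburg \cite{IK} and \cite[Section 7]{AIS}
for $\beta=4$. For $\beta=2$, Kieburg and K\"osters \cite{KK1,KK2} found another
route to the density, through the spherical transform and the Gelfand--Naimark
formula. The second stage expands Vandermonde determinants and integrates out
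the angles, separately for each $\beta$. Dubach \cite{Dubach} gave a short
version of this stage for $\beta=4$, which uses de Bruijn's Pfaffian formula and
takes the joint density as given.

The present paper avoids both computations. We regard the product as a single
unitarily invariant matrix. Its squared Gram--Schmidt lengths are products of
gamma variables for elementary reasons. The law of the squared moduli differs
from theirs by a weight which is a finite sum of monomials, and we never
calculate this weight. For $n$ identically distributed factors, each monomial
contributes a geometric sequence in $n$ to the total probability. As the total
is one for every $n$, only those monomials can contribute which permute the
parameters of the gamma variables, and the theorem follows. In particular the
results of Kostlan and Rider are obtained, not assumed.

Several ingredients are borrowed. Proposition~\ref{prop:measure} is the classical
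change of variables for the QR and Schur decompositions of one matrix (see
\cite[Section 6.3]{HKPV} and \cite[Section 7]{AIS} for the latter), stopped
before the Schur Jacobian is evaluated. Proposition~\ref{prop:GS} combines
Bartlett's decomposition \cite{Bartlett} with a multiplicativity property
familiar from the study of Lyapunov exponents; see Newman \cite{Newman} and
Gorin and Sun \cite[Appendix B]{GS}. The comparison of eigenvalues with
Gram--Schmidt lengths, by counting invariant flags and averaging over phases, is
an idea of Dedieu and Shub \cite{DS}; see also Paik \cite{Paik}. For $\beta=2$,
Proposition~\ref{prop:weight} is essentially contained in their work and in
\cite{KK1} and \cite[Section 5]{KK2}, where the weight is computed from the
Vandermonde determinant. The step that we have not seen elsewhere is the
normalisation argument of Section~\ref{sec:proof}.

The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:measure}
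and~\ref{sec:moduli} contain the whole proof of the main theorem. In
Section~\ref{sec:density}, on which that proof does not depend, we recover the
joint eigenvalue densities as well.

\section{Products of complex and quaternion induced Ginibre matrices}
\label{sec:results}

\subsection{Definition of the ensembles}

Let $\F=\C$ or $\Hq$, and put $\beta=\dim_\R\F$. Matrices $M\in\Mat(N,\F)$ act on
$\F^N$ from the left, and scalars act from the right. A matrix $U$ is unitary if
$U^*U=I$. For $\F=\Hq$, the action of $M$ on $\Hq^N\cong\C^{2N}$ is complex
linear. Its $2N\times2N$ matrix $\hat M$ is obtained by replacing each entry
$u+\qj v$, with $u,v\in\C$, by the block
$\left(\begin{smallmatrix}u&-\bar v\\ v&\bar u\end{smallmatrix}\right)$.
The spectrum of $\hat M$ consists of $N$ conjugate pairs, and the eigenvalues
$z_1,\dots,z_N$ of $M$ are chosen one from each pair. In this case $|\det M|^2$
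stands for $\det\hat M$.

For either $\F$, a triangular matrix with diagonal $t_1,\dots,t_N$ has
eigenvalues of moduli $|t_1|,\dots,|t_N|$. Indeed, the block of a quaternion $t$
has the eigenvalues $\operatorname{Re}t\pm i|\operatorname{Im}t|$.

The induced Ginibre ensemble with real parameter $m\ge0$ has Lebesgue density
proportional to
\begin{equation}\label{eq:induced}
|\det M|^{2m}\exp\Big(-\sum_{k,l}|M_{kl}|^2\Big).
\end{equation}
For $\F=\Hq$ this equals $(\det\hat M)^m\exp(-\frac12\Tr\hat M^*\hat M)$, as in
\cite{AIS}. The density is \emph{isotropic}, that is, unchanged under
$M\mapsto UMV$ for unitary $U$ and $V$. We study
\[
P_n=M_1M_2\cdots M_n,
\]
where the factors are independent and $M_a$ has parameter $m_a\geq 0$.

\subsection{The moduli of the eigenvalues as a permanental process}

We write $\GAMMA(s)$ for the law with density $x^{s-1}e^{-x}/\Gamma(s)$ on
$(0,\infty)$. For $s_1,\dots,s_n\ge0$ and $x>0$, the Meijer $G$-function is
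\begin{equation}\label{eq:G}
G^{n,0}_{0,n}(x\,|\,s_1,\dots,s_n)
=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}x^{-u}\prod_{a=1}^n\Gamma(s_a+u)\,du.
\end{equation}

\begin{thm}[Akemann, Ipsen and Strahov]\label{thm:main}
Let $\beta\in\{2,4\}$, $N,n\ge1$ and $m_1,\dots,m_n\ge0$. The unordered moduli of
the eigenvalues of $P_n$ are distributed as $\{R_1,\dots,R_N\}$, where the $R_k$
are independent and $R_k^2$ is a product of $n$ independent variables with laws
\[
\GAMMA(\beta k/2+m_1),\ \dots,\ \GAMMA(\beta k/2+m_n).
\]
The density of $R_k^2$ is
\begin{equation}\label{eq:gk}
g_k(x)=\frac{G^{n,0}_{0,n}(x\,|\,\beta k/2+m_1-1,\dots,\beta k/2+m_n-1)}
{\prod_{a=1}^n\Gamma(\beta k/2+m_a)},\qquad x>0,
\end{equation}
and the squared moduli, in uniformly random order, have the joint density
$\frac1{N!}\per[g_k(x_l)]_{k,l=1}^N$.
\end{thm}

\begin{rem}
In particular, the disc $|z|\le r$ contains no eigenvalue with probability
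$\prod_k\int_{r^2}^\infty g_k(x)\,dx$. The asymptotic estimates that \cite{AIS}
deduces from Theorem~\ref{thm:main} are not revisited here.
\end{rem}

\subsection{The joint density of the eigenvalues}

The formulae from which earlier proofs start \cite[Theorems 2.1 and 3.1]{AIS}
come out as a by-product. Put $w(x)=G^{n,0}_{0,n}(x\,|\,m_1,\dots,m_n)$ and
$Z=N!\prod_{k=1}^N\prod_{a=1}^n\Gamma(\beta k/2+m_a)$.

\begin{thm}\label{thm:density}
List the eigenvalues of $P_n$ in uniformly random order, and for $\beta=4$ choose
each one from its conjugate pair by a fair coin. Their density on $\C^N$ is
\begin{align*}
&\frac1{\pi^NZ}\prod_kw(|z_k|^2)\prod_{k>l}|z_k-z_l|^2&&(\beta=2),\\
&\frac1{(2\pi)^NZ}\prod_kw(|z_k|^2)\,|z_k-\bar z_k|^2
\prod_{k>l}|z_k-z_l|^2|z_k-\bar z_l|^2&&(\beta=4).
\end{align*}
\end{thm}

\section{Integration over triangular matrices}\label{sec:measure}

\subsection{Flags}

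A \emph{flag} is a chain $V_1\subset\dots\subset V_N=\F^N$ of subspaces with
$\dim_\F V_k=k$. In the flag of an invertible matrix, $V_k$ is spanned by the
first $k$ columns.

\begin{lem}\label{lem:flags}
Almost every $M\in\Mat(N,\F)$ leaves exactly $N!$ flags invariant.
\end{lem}

\begin{proof}
The discriminant of the characteristic polynomial of $M$ (of $\hat M$, if
$\F=\Hq$) is a polynomial in the real coordinates of $M$, and it does not vanish
at $\diag(i,2i,\dots,Ni)$. We may therefore assume that the spectrum is simple.
The invariant complex subspaces are then the sums of eigenlines.

If $\F=\Hq$, then $Mv=vz$ implies $M(v\qj)=(v\qj)\bar z$. So multiplication by
$\qj$ matches the $2N$ complex eigenlines in $N$ pairs, each spanning a
quaternion line. A complex subspace is a quaternion subspace exactly when it is
stable under $\qj$, so the invariant quaternion subspaces are the sums of these
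$N$ lines. For either $\F$, an invariant flag thus amounts to an ordering of $N$
lines.
\end{proof}

\subsection{Change of measure}

From now on $T$ is an upper triangular matrix over $\F$ with diagonal
$t=(t_1,\dots,t_N)\in\F^N$, and $dT$ is Lebesgue measure on all such matrices.
For $\epsilon\in\{0,1\}$ put
\begin{equation}\label{eq:J}
J_\epsilon(t)=\prod_{k>l}\det\nolimits_\R
\big(\F\ni y\mapsto yt_l-\epsilon t_ky\big).
\end{equation}
Clearly $J_0(t)=\prod_l|t_l|^{\beta(N-l)}$. About $J_1$ we need only know that it
is a non-negative polynomial in the real coordinates of $t$. To see the sign,
take a subfield of $\F$ that contains $t_l$ and is isomorphic to $\C$. The map in
\eqref{eq:J} is linear over this subfield acting on the right, and a complex
linear map has non-negative real determinant.

We shall use the area formula \cite[Section 3.3]{EG}: for a $C^1$ map
$\Psi\colon\R^D\to\R^D$, a Borel set $A$ and a Borel function $h\ge0$,
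\[
\int_Ah(\Psi(x))\,|\det\Psi'(x)|\,dx
=\int_{\R^D}h(y)\,\#\{x\in A:\Psi(x)=y\}\,dy.
\]

\begin{prop}\label{prop:measure}
There is a constant $0<c<\infty$, depending only on $N$ and $\beta$, with the
following property. Let $\epsilon\in\{0,1\}$, and let $h\ge0$ be a Borel function
with $h(UMU^{-\epsilon})=h(M)$ for all unitary $U$. Then
\begin{equation}\label{eq:measure}
(N!)^\epsilon\int h(M)\,dM=c\int h(T)\,J_\epsilon(t)\,dT.
\end{equation}
\end{prop}

\begin{proof}
By Gaussian elimination, every flag is the flag of a matrix $\Pi(I+Y)$, where
$\Pi$ is a permutation matrix and $Y$ is strictly lower triangular. The flag and
$\Pi$ determine $Y$. Keeping for each flag the first possible $\Pi$, in some fixed
order, we get a Borel set $A$ of pairs $(\Pi,Y)$ which lists every flag once. Let
$U$ be the unitary matrix obtained from $\Pi(I+Y)$ by the Gram--Schmidt process.
It has the same flag and is smooth in $Y$. Consider the map
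\[
(\Pi,Y,T)\longmapsto M=UTU^{-\epsilon}.
\]
An invertible $M$ has one preimage with $(\Pi,Y)\in A$ if $\epsilon=0$, because
$U^{-1}M$ is upper triangular exactly when $U$ and $M$ have the same flag. Almost
every $M$ has $N!$ such preimages if $\epsilon=1$, because $U^{-1}MU$ is upper
triangular exactly when $M$ leaves the flag of $U$ invariant.

For the Jacobian, fix $\Pi$ and put $\Omega=U^{-1}dU$. Then
\[
U^{-1}(dM)U^{\epsilon}=\Omega T-\epsilon T\Omega+dT .
\]
Multiplication by unitary matrices preserves volume, and the differential of $T$
enters only the upper triangular part, where it acts as the identity. So only the
strictly lower triangular part matters. For $k>l$ its $(k,l)$ entry is
\[
\Omega_{kl}t_l-\epsilon t_k\Omega_{kl}
+\sum_{j<l}\Omega_{kj}T_{jl}-\epsilon\sum_{j>k}T_{kj}\Omega_{jl}.
\]
The two sums involve only entries of $\Omega$ farther below the diagonal than
$\Omega_{kl}$. As a linear function of $(\Omega_{kl})_{k>l}$, the strictly lower
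part is therefore block triangular, with determinant $J_\epsilon(t)$. Hence the
absolute Jacobian is $\kappa(\Pi,Y)J_\epsilon(t)$, where $\kappa$ is the absolute
determinant of $dY\mapsto(\Omega_{kl})_{k>l}$.

The area formula, summed over $\Pi$, gives \eqref{eq:measure} with
$c=\int_A\kappa$. Taking $h$ Gaussian shows that $0<c<\infty$.
\end{proof}

\section{Distribution of the moduli of the eigenvalues}\label{sec:moduli}

\subsection{Gram--Schmidt lengths}

For an invertible matrix $M$, let $x_k(M)$ be the squared distance from its $k$th
column to the span of the preceding columns, and let
$x(M)=(x_1(M),\dots,x_N(M))$. If $M=UT$ with $U$ unitary, then $x_k(M)=|t_k|^2$.
Put
\[
\alpha=(\alpha_1,\dots,\alpha_N),\qquad\alpha_k=\beta(N+1-k)/2 .
\]
For $b\in(0,\infty)^N$, let $X_b$ be a random vector with independent
coordinates, the $k$th being a product of independent variables with laws
$\GAMMA(b_k+m_a)$, $a=1,\dots,n$.

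\begin{prop}\label{prop:GS}
The vector $x(P_n)$ is distributed as $X_\alpha$.
\end{prop}

\begin{proof}
Let $n=1$. At a triangular matrix, \eqref{eq:induced} equals
$\prod_k|t_k|^{2m}\prod_{k\le l}e^{-|T_{kl}|^2}$. Apply \eqref{eq:measure} with
$\epsilon=0$, integrate out the entries above the diagonal, and use polar
coordinates for each $t_k$. This shows that $x(M)$ has density proportional to
$\prod_kx_k^{\alpha_k+m-1}e^{-x_k}$, as claimed.

For $n>1$, write $B=M_2\cdots M_n=UT$ by Gram--Schmidt. The diagonals of
triangular matrices multiply, so $x_k(M_1B)=x_k(M_1U)\,x_k(B)$. Given $B$, the
matrix $M_1U$ has the law of $M_1$. The claim follows by induction.
\end{proof}

\begin{prop}\label{prop:weight}
There is a finite sum
\begin{equation}\label{eq:p}
p(x)=\sum_bc_b\prod_{k=1}^Nx_k^{\,b_k-\alpha_k},
\qquad b\in(0,\infty)^N,\quad c_b\in\R,
\end{equation}
depending only on $N$ and $\beta$, such that
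\begin{equation}\label{eq:weight}
\E\,\varphi(|z_1|^2,\dots,|z_N|^2)=\E\big[\varphi(x(M))\,p(x(M))\big]
\end{equation}
for every random matrix $M$ with an isotropic density $f$ and every symmetric
Borel function $\varphi\ge0$. Here $z_1,\dots,z_N$ are the eigenvalues of $M$.
\end{prop}

\begin{proof}
By \eqref{eq:measure} with $\epsilon=1$, the left side equals
\[
\frac c{N!}\int\varphi(x(T))\,f(T)\,J_1(t)\,dT .
\]
Multiplying $T$ on the left by $\diag(u_1,\dots,u_N)$, with $|u_k|=1$, preserves
$x(T)$, $f(T)$ and $dT$. So we may replace $J_1(t)$ by the average $\bar J$ of
$J_1(u_1|t_1|,\dots,u_N|t_N|)$ over independent uniform unit scalars $u_k$. This
average is a polynomial in $|t_1|,\dots,|t_N|$. Define $p$ by
$\bar J=N!\,p(x(T))J_0(t)$. Then \eqref{eq:measure} with $\epsilon=0$ gives
\eqref{eq:weight}. A monomial $\prod_k|t_k|^{e_k}$ of $\bar J$ contributes to $p$
a term of the form \eqref{eq:p}, with $b_k=(e_k+\beta)/2>0$.
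\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Given $M_2,\dots,M_n$, the matrix $P_n$ is an invertible linear image of $M_1$.
So $P_n$ has a density. Its law is invariant under $P_n\mapsto UP_nV$, and
averaging over unitary $U,V$ makes the density isotropic. Thus both propositions
apply to $P_n$.

Multiplying the density of $\GAMMA(s)$ by $x^{s'-s}$ gives $\Gamma(s')/\Gamma(s)$
times the density of $\GAMMA(s')$. We use this for each of the $nN$ gamma
variables in $X_\alpha$. For bounded symmetric $\varphi\geq0$, equation
\eqref{eq:weight} becomes
\begin{equation}\label{eq:mixture}
\E\,\varphi(|z_1|^2,\dots,|z_N|^2)
=\sum_bc_b\,\gamma_b(m_1)\cdots\gamma_b(m_n)\,\E\,\varphi(X_b),
\qquad
\gamma_b(m)=\prod_{k=1}^N\frac{\Gamma(b_k+m)}{\Gamma(\alpha_k+m)} .
\end{equation}
Permuting the coordinates of $b$ changes neither $\gamma_b$ nor
$\E\,\varphi(X_b)$. After collecting terms, we may assume that the sum runs over
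distinct non-increasing vectors $b$. We include $b=\alpha$ among them, with
coefficient zero if necessary. The coefficients $c_b$ still depend only on $N$
and $\beta$.

To find them, take $\varphi=1$ and $m_1=\dots=m_n=m$. Since $\gamma_\alpha=1$,
\begin{equation}\label{eq:mass}
\sum_bc_b\,\gamma_b(m)^n=1=\gamma_\alpha(m)^n
\qquad\text{for all }n\ge1\text{ and }m\ge0 .
\end{equation}
The function $\gamma_b$ determines $b$, because
$\gamma_b(m+1)/\gamma_b(m)=\prod_k(m+b_k)/(m+\alpha_k)$. The $\gamma_b$ are thus
finitely many distinct analytic functions, and we can fix an $m>0$ at which their
values are all different. Geometric sequences with distinct positive ratios are
linearly independent. Hence \eqref{eq:mass} forces $c_\alpha=1$, and $c_b=0$ for
$b\ne\alpha$.

For arbitrary $n$ and $m_1,\dots,m_n$, equation \eqref{eq:mixture} now reads
\[
\E\,\varphi(|z_1|^2,\dots,|z_N|^2)=\E\,\varphi(X_\alpha).
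\]
As $X_\alpha$ is distributed as $(R_N^2,\dots,R_1^2)$, this is the first assertion
of the theorem. Next,
\[
\E\,(R_k^2)^{u-1}
=\prod_{a=1}^n\frac{\Gamma(\beta k/2+m_a-1+u)}{\Gamma(\beta k/2+m_a)}
\]
is integrable on the line $\operatorname{Re}u=1$, so Mellin inversion and the
definition \eqref{eq:G} give \eqref{eq:gk}. Finally, averaging
$\prod_kg_k(x_k)$ over all orders of the variables gives the permanent. \qed

\section{Joint density for both ensembles}\label{sec:density}

\subsection{Proof of Theorem \ref{thm:density}}

Let $f$ be the isotropic density of $P_n$, and let $F(t)$ be the integral of
$cf(T)$ over the entries above the diagonal. By isotropy, $F$ depends only on the
moduli $|t_k|$. The map $t_k\mapsto x_k=|t_k|^2$ carries Lebesgue measure on $\F$
to $\pi^{\beta/2}x_k^{\beta/2-1}dx_k$. So, by \eqref{eq:measure} with
$\epsilon=0$, the vector $x(P_n)$ has density
$\pi^{\beta N/2}F\prod_kx_k^{\alpha_k-1}$. A shift of the contour in \eqref{eq:G}
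shows that the numerator of \eqref{eq:gk} is $x^{\beta k/2-1}w(x)$. Comparison
with Proposition~\ref{prop:GS} therefore gives, almost everywhere,
\[
F(t)=\frac{N!}{\pi^{\beta N/2}Z}\prod_kw(|t_k|^2).
\]
By \eqref{eq:measure} with $\epsilon=1$, the spectrum of $P_n$ is distributed as
that of $\diag(t)$, where $t\in\F^N$ has density $F(t)J_1(t)/N!$. For $\beta=2$
we have $J_1(t)=\prod_{k>l}|t_k-t_l|^2$, and the first formula follows.

For $\beta=4$, write $t_k=u_kz_ku_k^{-1}$ with $z_k\in\C$ and $|u_k|=1$. The
substitution $y\mapsto u_kyu_l^{-1}$ conjugates the map in \eqref{eq:J} to
$y\mapsto yz_l-z_ky$. This map acts on the two summands of $\Hq=\C\oplus\qj\C$ by
the scalars $z_l-z_k$ and $z_l-\bar z_k$. Hence
\[
J_1(t)=\prod_{k>l}|z_k-z_l|^2|z_k-\bar z_l|^2 .
\]
The quaternions with the eigenvalue pair $z,\bar z$ form a sphere of area
$\pi|z-\bar z|^2$. After the coin toss, Lebesgue measure on $\Hq$ thus becomes
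$\frac\pi2|z-\bar z|^2d^2z$ on $\C$. This gives the second formula. \qed

\end{document}
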